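# Higman's embedding theorem in semigroup varieties containing the Brandt monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every finitely based semigroup variety containing the 6-element Brandt monoid has a member that is finitely presented in the variety and contains all recursively presented monoids of the variety. It follows that Higman's embedding theorem holds in each Burnside variety $x^m\approx x^{m+n}$ with $m\ge2$, and that every proper semigroup variety lies in a proper variety in which the theorem holds.

## 1. The Higman property

This paper gives a condition under which Higman's embedding theorem remains true inside a variety of semigroups. Here we explain the problem and its background. Section 2 contains three lemmas on the identities of the Brandt monoid. We prove the main result in Section 3 and apply it in Section 4.

For an alphabet $A$, let $A^+$ and $A^*$ denote the free semigroup and the free monoid over $A$. A *variety* is the class of all semigroups satisfying a given set of identities. It is *finitely based* if this set can be chosen finite, and *proper* if it omits some semigroup. We regard monoids as semigroups, so embeddings need not preserve identity elements.

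Let $\mathbf V$ be a variety. For a set $R$ of relations over $A$, we write $\langle A\mid R\rangle_{\mathbf V}$ for the largest quotient of $A^+$ that lies in $\mathbf V$ and fulfills $R$. If $A$ and $R$ are finite, this semigroup is *finitely presented in* $\mathbf V$.

A semigroup is *recursively presented* if it has a finite or countable sequence of generators such that the set of pairs of words representing equal elements is recursively enumerable. If $\mathbf V$ is finitely based, every finitely generated subsemigroup of a semigroup finitely presented in $\mathbf V$ is recursively presented. We call $\mathbf V$ a *Higman variety* if, conversely, each finitely generated recursively presented member of $\mathbf V$ embeds in a semigroup finitely presented in $\mathbf V$.

The same definition applies to other algebras. Higman [4] proved that the variety of all groups has this property, and Murskiĭ [9] proved it for the variety of all semigroups. Proper varieties raise an additional difficulty. An embedding has to simulate a machine, and the identities of the variety can be applied to the words encoding its configurations, thereby corrupting the computation. See the survey [6] for algorithmic problems in varieties in general.

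The Higman property is trivial when all finitely generated members of a variety are finitely presented in it, as happens for commutative semigroups. Natural candidates for nontrivial examples are the Burnside varieties. For groups of large exponent, the problem was posed by Ivanov [7, Problem 12.32] and Kharlampovich [5]. Olshanskii [10] solved it for all sufficiently large odd exponents.

We consider the corresponding problem for the Burnside varieties of semigroups, defined by $x^m\approx x^{m+n}$. For $m\ge2$, they are known to contain relatively finitely presented semigroups with undecidable word problem (see [6, 14]). Popov [11] proved that Markov properties possessed by the trivial semigroup are unrecognizable in these varieties. As far as we know, the Higman property had not been established or refuted for any of them. We prove it for all of them, as a special case of a theorem that assumes nothing about the form of the defining identities.

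## 2. The Brandt monoid and its identities

The *Brandt monoid* $B_2^1$ consists of the zero and identity $2\times2$ matrices and the four matrix units $e_{11},e_{12},e_{21},e_{22}$.

Throughout Sections 2 and 3, we fix a finite set $\Sigma$ of identities that hold in $B_2^1$, and an integer $k$ exceeding the lengths of all their sides. Since $B_2^1$ contains the semilattice $\{0,1\}$, the two sides of each identity in $\Sigma$ involve the same variables.

Let $W,W'$ be words over an arbitrary, possibly infinite, alphabet. We call $W\to W'$ a *$\Sigma$-move* if
$$W=L\,\sigma(u_1)\cdots\sigma(u_i)\,R,\qquad W'=L\,\sigma(v_1)\cdots\sigma(v_j)\,R,$$
where $u_1\cdots u_i$ and $v_1\cdots v_j$ are the two sides of an identity in $\Sigma$, in either order, and $\sigma$ assigns a word to each variable. The words $L$, $R$ and $\sigma(u_1),\dots,\sigma(u_i)$ are the *pieces* of the move; any of them may be empty. The boundaries between consecutive pieces in $W$ are its *cuts*. There are at most $k$ cuts.

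The following observations will be used without reference.

- The words $W$ and $W'$ involve the same letters.
- A homomorphism of free monoids takes $\Sigma$-moves to $\Sigma$-moves. A homomorphism into a monoid satisfying $\Sigma$ takes $W$ and $W'$ to the same element.
- Select some disjoint factors in each piece, and replace each selected factor $F$ by a new letter standing for $F$. We call this *gluing* the factors. It yields a $\Sigma$-move $\widetilde W\to\widetilde W'$, from which $W\to W'$ is recovered by expanding the new letters.

**Lemma 2.1.** *Regard some letters of the alphabet as edges of a directed graph with a distinguished vertex $o$. Call a word closed if deleting all its other letters leaves a path from $o$ to $o$, possibly empty. If $W\to W'$ is a $\Sigma$-move and $W$ is closed, then $W'$ is closed.*

*Proof.* Let $\chi$ be a map from the vertex set to $\{1,2\}$. Define a homomorphism $\varphi_\chi$ into $B_2^1$ by sending each edge from $p$ to $q$ to $e_{\chi(p)\chi(q)}$, and each other letter to $1$. Any two distinct vertices are separated by some $\chi$. Hence a word $U$ is closed if and only if
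$$e_{\chi(o)\chi(o)}\,\varphi_\chi(U)\,e_{\chi(o)\chi(o)}\ne0\quad\text{for all }\chi.$$
It remains to note that $\varphi_\chi(W)=\varphi_\chi(W')$. ∎

The next construction and Lemma 2.2 are variants of the substitution and the decoding argument of M. Sapir [13]. The use of iterated substitutions to encode the registers of a machine also goes back to his work; see [6, 14].

Put $r=k+2$ and
$$X_0=\{1,\dots,r\}\times\{0,\dots,r\},\qquad X=X_0\cup\{z\},$$
where $z$ is a new letter. Since $|X|\le(r+1)^2$, there is an injection $x\mapsto(\alpha_x,\beta_x)$ of $X$ into $\{0,\dots,r\}^2$. Define an endomorphism $\gamma$ of $X^*$ by
$$\gamma(x)=(1,\alpha_x)(2,\beta_x)(3,\alpha_x)(4,\beta_x)\cdots\qquad(r\text{ letters}).$$
Any two adjacent letters of $\gamma(x)$ determine $x$. In particular, $\gamma$ is injective. We extend $\gamma$ to larger alphabets by letting it fix all letters outside $X$.

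Let $Z_n=\gamma^n(z)$ for $n\ge0$, and let $Z_n$ be empty for $n<0$. The letter $z$ occurs in $Z_n$ if and only if $n=0$.

**Lemma 2.2.** *If $\gamma(U)\to W'$ is a $\Sigma$-move, then $W'=\gamma(U')$ for a word $U'$ such that $U\to U'$ is a $\Sigma$-move.*

*Proof.* Put $W=\gamma(U)$. Consider the graph on the residues modulo $r$, with $o=0$, in which each letter $(i,\cdot)$ leads from $i-1$ to $i$ and each letter outside $X$ is a loop at $0$. By Lemma 2.1, $W'$ is a product of letters outside $X$ and of *rows*, that is, words of the form $(1,\cdot)(2,\cdot)\cdots(r,\cdot)$.

Since $r-1>k$, there is $i\in\{1,\dots,r-1\}$ such that no cut separates the letters in positions $i$ and $i+1$ of any row of $W$. In each piece, glue all factors $(i,\cdot)(i+1,\cdot)$. Each of them occurs in $\gamma(x)$ for a unique $x$, and we denote the corresponding new letter by $[x]$. No letter $(i,\cdot)$ or $(i+1,\cdot)$ remains in $\widetilde W$, and so none remains in $\widetilde W'$. Thus every row of $W'$ contains exactly one glued factor.

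Fix $j$ with $i+1<j\le r$. Take the graph on $\{o\}\cup X_0$ in which $[x]$ leads from $o$ to the $j$-th letter of $\gamma(x)$, and each letter $y=(j,\cdot)$ leads from the vertex $y$ to $o$. The word $\widetilde W$ is closed, and hence so is $\widetilde W'$. Therefore a row containing $[x]$ has the same $j$-th letter as $\gamma(x)$. For $j<i$, the same conclusion follows by reversing the edges.

So each row containing $[x]$ equals $\gamma(x)$. The homomorphism that sends $[x]$ to $x$, erases $X_0$, and fixes the other letters takes $\widetilde W\to\widetilde W'$ to the required move. ∎

Our last lemma says that a $\Sigma$-move preserves the agreement between a word $Z_n$ and a single letter recording $n$. Let $\diamond$ and $\ell_n$, for $n\in\mathbb Z$, be distinct letters outside $X$.

**Lemma 2.3.** *Let $W\to W'$ be a $\Sigma$-move. If $W$ is a product of words of the form $\ell_nZ_n\diamond$, then so is $W'$. The same holds for products of words of the form $\diamond Z_n\ell_n$.*

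*Proof.* We prove the first claim by induction on the length of $W$.

Let each $\ell_n$ lead from $o$ to a vertex $1$, let each letter of $X$ be a loop at $1$, and let $\diamond$ lead from $1$ to $o$. Lemma 2.1 shows that $W'$ is a product of segments $\ell_nY\diamond$ with $Y\in X^*$. If no letter of $X$ occurs in $W$, then all indices $n$ are negative and all words $Y$ are empty, as required. So assume that some letter of $X$ occurs in $W$.

Take a second graph in which the letters of $X_0$ are not edges. Let $\ell_0$ lead from $o$ to $0$, the other $\ell_n$ from $o$ to $1$, the letter $z$ from $0$ to $1$, and $\diamond$ from $1$ to $o$. By Lemma 2.1, a segment $\ell_nY\diamond$ of $W'$ contains $z$ exactly once if $n=0$, and does not contain it otherwise.

Erasing $z$ from $W$ gives $\gamma(U)$, where $U$ is obtained from $W$ by replacing each segment $\ell_nZ_n\diamond$ by $\ell_nZ_{n-1}\diamond$. By Lemma 2.2, erasing $z$ from $W'$ gives $\gamma(U')$ for a $\Sigma$-move $U\to U'$. The word $U$ is shorter than $W$, and the induction hypothesis applies after renaming each $\ell_n$ as $\ell_{n-1}$. Hence $U'$ is a product of words $\ell_nZ_{n-1}\diamond$.

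Thus, in each segment $\ell_nY\diamond$ of $W'$, erasing $z$ from $Y$ leaves $\gamma(Z_{n-1})$. Together with the count of occurrences of $z$, this gives $Y=Z_n$.

For the second claim, reverse the edges of both graphs. ∎

## 3. Main result

**Theorem 3.1.** *Let $\mathbf V$ be a finitely based semigroup variety containing $B_2^1$. There is a semigroup $H$, finitely presented in $\mathbf V$, into which every recursively presented monoid of $\mathbf V$ embeds.*

Let $\Sigma$ be a finite basis of $\mathbf V$. We encode a configuration of a register machine by a word containing many copies of the registers. A $\Sigma$-move has few cuts, so it leaves one of these copies intact. Lemma 2.3 then forces all other copies to agree with that one.

By a *machine* we mean a finite set of states, a finite alphabet $A$ (possibly empty), a number $d\ge1$ of registers, and a finite set of *instructions*
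$$e=(p,p',I,J,\omega).$$
Here $p,p'$ are states, $I,J$ are disjoint subsets of $\{1,\dots,d\}$, and the *label* $\omega$ is a letter of $A$ or the empty word. We assume that each state $p$ has the *idle* instruction, with $p'=p$, $I=J=\varnothing$ and empty label.

A *configuration* is a pair $(p,\mathbf m)$, where $\mathbf m=(m_1,\dots,m_d)$ is a vector of nonnegative integers. Let $\mathbf 1_I$ be the characteristic vector of $I$. The instruction $e$ *takes* $(p,\mathbf m)$ to $(p',\mathbf m+\mathbf 1_I)$ provided that $m_j=0$ for all $j\in J$.

A *valuation* of the machine in a monoid $M$ consists of a monoid homomorphism $A^*\to M$ and a map from configurations to $M$, both denoted by $\nu$, such that
$$\nu(p',\mathbf m')=\nu(\omega)\,\nu(p,\mathbf m)\tag{3.1}$$
whenever an instruction with label $\omega$ takes $(p,\mathbf m)$ to $(p',\mathbf m')$.

Each instruction will be executed by a head that crosses a word $T=2k+2$ times, recoloring it on each crossing. For an instruction $e=(p,p',I,J,\omega)$, introduce the *colors* $(e,0),\dots,(e,T)$, identifying $(e,0)$ with $p$ and $(e,T)$ with $p'$. The remaining colors are the *inner* colors of $e$. The color $(e,t)$ is *even* or *odd* according to the parity of $t$, so all states are even.

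For $1\le t\le T$, introduce the *sweep* $\eta=\langle e,t\rangle$, of *number* $t$. Of the colors $(e,t-1)$ and $(e,t)$, denote the odd one by $\lambda(\eta)$ and the even one by $\rho(\eta)$. Put $\omega(\eta)=\omega$ if $t=1$, and let $\omega(\eta)$ be empty otherwise.

We use $2k+1$ copies of the registers, placed in $N=(2k+1)d$ *slots*. For $1\le c\le2k+1$ and $1\le j\le d$, the slot $(c-1)d+j$ belongs to *copy* $c$ and to *register* $j$.

Define a finite graph $G$ whose vertices are $o$ and the pairs $(\kappa,s)$, where $\kappa$ is a color and $0\le s\le N$. Its edges are listed below.

| Edge | From | To | Range |
|---|---|---|---|
| $a$ | $o$ | $o$ | $a\in A$ |
| $\vdash^\kappa$ | $o$ | $(\kappa,0)$ | $\kappa$ odd |
| $\dashv^\kappa$ | $(\kappa,N)$ | $o$ | $\kappa$ even |
| $\#_s^\kappa$ | $(\kappa,s-1)$ | $(\kappa,s)$ | $1\le s\le N$ |
| $x_s^\kappa$ | $(\kappa,s)$ | $(\kappa,s)$ | $x\in X$, $1\le s\le N$ |
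| $\eta_s$ (a *head*) | $(\lambda(\eta),s)$ | $(\rho(\eta),s)$ | $\eta$ a sweep, $0\le s\le N$ |

There is one restriction on this list.

**(E)** Suppose that $\kappa$ is an inner color of $e=(p,p',I,J,\omega)$ and that $s$ belongs to register $j$. If $j\in I$, we omit $z_s^\kappa$. If $j\in J$, we omit all $x_s^\kappa$ with $x\ne z$.

Let $\Gamma$ be the set of edges of $G$. For a vector $\mathbf m$, form the uncolored word
$$B(\mathbf m)=\#_1Y_1\,\#_2Y_2\cdots\#_NY_N,$$
where, for a slot $s$ of register $j$, the word $Y_s$ is $Z_{m_j}$ with the subscript $s$ attached to each letter. For an uncolored word $P$, let $P^\kappa$ be $P$ with all letters given the color $\kappa$.

If $\eta=\langle e,1\rangle$ with $e=(p,p',I,J,\omega)$, let $\theta_\eta$ be the substitution that acts as $\gamma$ on the letters $x_s$ in the slots of the registers in $I$, preserving subscripts, and fixes all other letters. Thus $\theta_\eta(B(\mathbf m))=B(\mathbf m+\mathbf 1_I)$. For all other sweeps, $\theta_\eta$ is the identity.

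Take a sweep $\eta$ of $e=(p,p',I,J,\omega)$ and a factorization $B(\mathbf m)=PQ$. Write $\lambda=\lambda(\eta)$ and $\rho=\rho(\eta)$, and let $s$ be the number of letters $\#_i$ in $P$. We call the word
$$K=\ \vdash^\lambda\ \theta_\eta(P)^\lambda\ \eta_s\ Q^\rho\ \dashv^\rho\tag{3.2}$$
a *frame* if all its letters belong to $\Gamma$. A frame determines $\eta$ and $\mathbf m$. Given a valuation $\nu$, the *value* of $K$ is
$$\nu(K)=\begin{cases}\nu(\omega)\,\nu(p,\mathbf m)&\text{if }\eta\text{ has number }1,\\ \nu(p',\mathbf m)&\text{otherwise.}\end{cases}$$

A word over $\Gamma$ is *admissible* if it is a product of frames and letters of $A$. Each frame is a path in $G$ that visits $o$ exactly at its two ends. Hence this factorization is unique, and every frame occurring in an admissible word is one of its terms. The *value* of an admissible word is the product of the values of these terms.

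**Lemma 3.2.** *Let $\nu$ be a valuation in a monoid $M\in\mathbf V$. If $W$ is admissible and $W\to W'$ is a $\Sigma$-move, then $W'$ is admissible and has the same value as $W$.*

*Proof.* Call a frame of $W$ *broken* if there is a cut strictly inside it. There are at most $k$ broken frames, and each cut is located at a vertex of the path $W$. We can therefore choose a copy $c$ and a number $\tau\in\{2,\dots,T\}$ such that:

- no cut is located at a vertex $(\kappa,s)$ with $s$ in copy $c$;
- no broken frame has a head $\eta_s$ with $s$ in copy $c$;
- no broken frame has a sweep of number $\tau$.

In a broken frame, the letters $\#_s^\kappa$ and $x_s^\kappa$ with $s$ in copy $c$ form a factor of a single color with no cut inside it. We call this factor the *anchor* of the frame. For an anchor $C$, let $\mathbf m(C)$ be the vector such that the slot of register $j$ in $C$ contains $Z_{m_j(C)}$.

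In each piece, first glue all factors that are frames. Then glue all maximal factors formed by the remaining letters $\#_s^\kappa$, $x_s^\kappa$ of copy $c$. In $W$, the glued factors are exactly the unbroken frames and the anchors. Let $\widetilde W\to\widetilde W'$ be the resulting move.

By Lemma 2.1, $W'$ is a path in $G$ from $o$ to $o$. Split it at all visits to $o$. Some of the parts are letters of $A$ or glued frames; we call the others *new*.

**Step 1.** *Each new part has the form $\vdash^\lambda P'\eta_sQ'\dashv^\rho$, where $P'$ has color $\lambda=\lambda(\eta)$ and $Q'$ has color $\rho=\rho(\eta)$. The number of $\eta$ is not $\tau$, the slot $s$ is not in copy $c$, and the letters of copy $c$ form a single glued anchor.*

A new part begins with an odd color and ends with an even one. Only heads change the color, and they always pass from odd to even. This gives the stated form. The part also contains $\#_1,\dots,\#_N$ once each and in this order, with each letter $x_s^\kappa$ in its own slot.

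The words $\widetilde W$ and $\widetilde W'$ involve the same letters. So the head of a new part occurs in a broken frame of $W$, and all its letters of copy $c$ come from glued anchors. There is exactly one such anchor, because each anchor contains all the letters $\#_s$ of copy $c$. This proves Step 1.

Call a color *raised for register $j$* if it has the form $(e,t)$, where $1\le t<\tau$ and $e=(p,p',I,J,\omega)$ with $j\in I$. For an anchor $C$, put $n_j(C)=m_j(C)-1$ if its color is raised for $j$, and $n_j(C)=m_j(C)$ otherwise. By (E), $n_j(C)\ge0$. For each register $j$ and each sweep $\eta$ of $e$ whose number is not $\tau$, exactly one of the following holds:

**(a)** $\eta$ has number $1$ and $j\in I$; then $\lambda(\eta)$ is raised for $j$, while $\rho(\eta)$ is not;

**(b)** both $\lambda(\eta)$ and $\rho(\eta)$ are raised for $j$; then the number of $\eta$ exceeds $1$;

**(c)** neither color is raised for $j$.

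Let $X'=\{x'\mid x\in X\}$ be a disjoint copy of $X$, and let $s$ be a slot of register $j$. The *$s$-content* of a broken frame or a new part is obtained by reading its letters $x_s^\kappa$ in order, writing $x$ if $\kappa$ is raised for $j$, and $x'$ otherwise.

**Step 2.** *Let $K$ be a broken frame or a new part, with anchor $C$, and let $s$ be a slot of register $j$. Then the $s$-content of $K$ equals $\gamma(U)$ for a word $U$ over $X\cup X'$ that becomes $Z_{n_j(C)}$ when the primes are dropped.*

For $s$ in copy $c$, this follows from the definition of $n_j(C)$. Let $s$ lie outside copy $c$.

Suppose first that $K$ is a broken frame (3.2). In case (a), its $s$-content is $\gamma(U_1)U_2'$ with $U_1U_2=Z_{m_j}$, and $n_j(C)=m_j$ on whichever side of the head $C$ lies. In case (b), the content is $Z_{m_j}=\gamma(Z_{m_j-1})$, and $n_j(C)=m_j-1$. In case (c), the content is the primed copy of $Z_{m_j}$, and $n_j(C)=m_j$. So the claim holds for broken frames.

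Now define a homomorphism $\pi$ on the alphabet of $\widetilde W$. It sends each glued anchor $C$ to $\ell_{n_j(C)}$, and each letter $x_s^\kappa$ of our slot to $x$ or $x'$ as above. If $s$ follows copy $c$, it sends each $\dashv^\kappa$ to $\diamond$. If $s$ precedes copy $c$, it sends each $\vdash^\kappa$ to $\diamond$. All other letters, including glued frames, are erased.

We have shown that $\pi(\widetilde W)=\gamma(V)$, where dropping primes turns $V$ into a product of words $\ell_nZ_n\diamond$ in the first case, and of words $\diamond Z_n\ell_n$ in the second. By Lemma 2.2, $\pi(\widetilde W')=\gamma(V_1)$ for a $\Sigma$-move $V\to V_1$. By Lemma 2.3, dropping primes turns $V_1$ into a product of the same kind. Its segments correspond to the new parts by Step 1, and Step 2 follows.

**Step 3.** *Each new part is a frame.*

Let the part have sweep $\eta$ and anchor $C$.

If $\eta$ has number $1$, put $m_j=n_j(C)$ for all $j$. Consider a slot of register $j$. In case (a), exactly the letters before the head have raised color. By Step 2, the slot contains $\gamma(U_1)$ before the head and $U_2$ after it, where $U_1U_2=Z_{m_j}$ and either factor may be empty. In case (c), the slot contains $Z_{m_j}$. Hence the part has the form (3.2).

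If the number of $\eta$ exceeds $1$, put $\mathbf m=\mathbf m(C)$. In both cases (b) and (c), Step 2 shows that each slot of register $j$ contains $Z_{m_j}$. Again the part has the form (3.2). Thus $W'$ is admissible.

**Step 4.** *The words $W$ and $W'$ have the same value.*

Define a homomorphism $\varphi$ from the free monoid on the alphabet of $\widetilde W$ to $M$ as follows.

- A letter of $A$ or a glued frame goes to its value.
- A glued anchor $C$ goes to $\nu(q,\mathbf m(C))$ if its color is a state $q$. It goes to $\nu(p',\mathbf m(C))$ if its color is an inner color of $(p,p',I,J,\omega)$.
- A head $\eta_s$ with $s\le(c-1)d$ goes to $\nu(\omega(\eta))$.
- All other letters go to $1$.

Let $K$ be a broken frame or a new part, written as in (3.2), with a sweep of $e=(p,p',I,J,\omega)$. We check that its image under $\varphi$ is $\nu(K)$.

If the number of the sweep exceeds $1$, the image is $\nu(p',\mathbf m)=\nu(K)$. If the number is $1$ and the head precedes the anchor, the image is $\nu(\omega)\nu(p,\mathbf m)=\nu(K)$. If the number is $1$ and the head follows the anchor, the image is $\nu(p',\mathbf m+\mathbf 1_I)$. In this last case the anchor has color $(e,1)$, so (E) gives $m_j=0$ for all $j\in J$. The image therefore equals $\nu(K)$ by (3.1).

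Consequently, the values of $W$ and $W'$ are $\varphi(\widetilde W)$ and $\varphi(\widetilde W')$. They coincide because $M$ satisfies $\Sigma$. ∎

We apply Lemma 3.2 twice. The first application reduces the number of generators.

**Proposition 3.3.** *Every countable monoid $M\in\mathbf V$ embeds in a finitely generated monoid $M_1\in\mathbf V$. If $M$ is recursively presented, then $M_1$ can be chosen recursively presented.*

*Proof.* Let $a_0,a_1,\dots$ generate $M$ as a semigroup, with repetitions allowed. Take the machine with one state $p$, one register, empty alphabet, and only the idle instruction. Put $\nu(p,n)=a_n$. Let $K_n$ be the frame (3.2) with the sweep of number $1$, empty $P$, and $Q=B(n)$. Its value is $a_n$.

Let $M_1$ be the quotient of $\Gamma^*$ by the congruence generated by all $\Sigma$-moves and all relations
$$K_{i_1}\cdots K_{i_u}=K_{j_1}\cdots K_{j_v}\quad\text{such that }u,v\ge1\text{ and }a_{i_1}\cdots a_{i_u}=a_{j_1}\cdots a_{j_v}\text{ in }M.$$
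Then $M_1\in\mathbf V$, and $a_n\mapsto K_n$ defines a semigroup homomorphism $M\to M_1$. The displayed relations preserve admissibility and value, and so do $\Sigma$-moves by Lemma 3.2. Hence the homomorphism is injective. If equality of words in the generators $a_n$ is recursively enumerable, then so is the congruence defining $M_1$. ∎

For the second application, we recall a standard fact about register programs [8]. Such a program has a start state and a different halting state. Every nonhalting state carries one command, either "add $1$ to register $j$ and go to $p'$" or "if register $j$ contains $0$, go to $p'$; otherwise subtract $1$ from it and go to $p''$". For every total computable function $f$, some program, started on $(n,0,\dots,0)$, halts with $(f(n),0,\dots,0)$ for all $n$. We abbreviate $(n,0,\dots,0)$ to $\bar n$.

**Proposition 3.4.** *Every finitely generated recursively presented monoid $M\in\mathbf V$ embeds in a semigroup finitely presented in $\mathbf V$.*

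*Proof.* Let the finite set $A$ generate $M$ as a semigroup, and let $\nu\colon A^*\to M$ be the natural homomorphism. Fix a computable enumeration $w_0,w_1,\dots$ of $A^*$ without repetitions, with $w_0$ empty. For $a\in A$, define $f_a$ by $w_{f_a(n)}=aw_n$. Choose total computable functions $g,h$ such that $(w_{g(n)},w_{h(n)})$ runs through exactly the pairs of nonempty words equal in $M$.

*The machine.* Take programs for $g$, $h$ and all $f_a$, with disjoint state sets and a common number $d$ of registers. Identify their halting states into one state $p_0$. Convert the commands into instructions with empty labels:

- an addition command at $p$ gives an instruction from $p$ to $p'$ with $I=\{j\}$, $J=\varnothing$;
- a conditional command at $p$ gives an instruction from $p$ to $p'$ with $I=\varnothing$, $J=\{j\}$, and an instruction from $p''$ to $p$ with $I=\{j\}$, $J=\varnothing$.

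Add a new state $p_*$ and all idle instructions. Finally, add the following instructions, each with $I=\varnothing$ and $J=\{2,\dots,d\}$:

- for each $a\in A$, one with label $a$ from $p_0$ to the start state for $f_a$;
- two with empty labels from $p_*$ to the start states for $g$ and $h$.

Put $\nu(p_0,\mathbf m)=\nu(w_{m_1})$ and $\nu(p_*,\mathbf m)=\nu(w_{g(m_1)})$. For any other state $p$, run its program from $(p,\mathbf m)$. If the run halts at $(p_0,\mathbf m')$, put $\nu(p,\mathbf m)=\nu(p_0,\mathbf m')$. Otherwise put $\nu(p,\mathbf m)=1$.

This is a valuation. An instruction obtained from a command connects consecutive configurations of a deterministic run, and these have the same value; this use of determinism follows Post [12]. For the last two kinds of instructions, (3.1) follows from the definitions of $f_a$, $g$ and $h$.

*The presentation.* Let $[p,\mathbf m]$ be the frame (3.2) in which $\eta$ is the sweep of number $1$ of the idle instruction at $p$, the word $P$ is empty, and $Q=B(\mathbf m)$. Its value is $\nu(p,\mathbf m)$. Let $H=\langle\Gamma\mid R\rangle_{\mathbf V}$, where $R$ consists of those of the following relations whose letters all belong to $\Gamma$. Here $\eta,\zeta$ range over the sweeps.

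$$\eta_s\,x_s^{\rho(\eta)}=\theta_\eta(x_s)^{\lambda(\eta)}\,\eta_s,\qquad \eta_{s-1}\,\#_s^{\rho(\eta)}=\#_s^{\lambda(\eta)}\,\eta_s;\tag{R1}$$

$$\eta_N\dashv^{\rho(\eta)}\ =\ \zeta_N\dashv^{\rho(\zeta)}\qquad\text{if }\lambda(\eta)=\lambda(\zeta);\tag{R2}$$

$$\omega(\zeta)\vdash^{\lambda(\eta)}\eta_0\ =\ \vdash^{\lambda(\zeta)}\zeta_0\qquad\text{if }\rho(\eta)=\rho(\zeta)\text{ and }\omega(\eta)\text{ is empty};\tag{R3}$$

$$a=a\,[p_0,\bar0]\qquad\text{for }a\in A.\tag{R4}$$

The set $R$ is finite. We show that two words of $A^+$ are equal in $H$ if and only if they are equal in $M$.

*Equality in $M$ implies equality in $H$.* Suppose that an instruction $e$ with label $\omega$ takes $(p,\mathbf m)$ to $(p',\mathbf m')$. Then
$$\omega\,[p,\mathbf m]=[p',\mathbf m']\quad\text{in }H.\tag{3.3}$$
Indeed, (R3) absorbs $\omega$ and starts the sweep $\langle e,1\rangle$. Relations (R1) move the head to the right end, turning $B(\mathbf m)$ into $B(\mathbf m')$. Then (R2) starts the second sweep, (R1) moves the head back, (R3) starts the third sweep, and so on. All the required letters exist, since $m'_j\ge1$ for $j\in I$ and $m'_j=0$ for $j\in J$. After sweep $T$, the head is at the left end and the letters following it have color $p'$. One more application of (R3) gives $[p',\mathbf m']$.

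Applying (3.3) along the runs of the programs, we obtain
$$a\,[p_0,\bar n]=[p_0,\overline{f_a(n)}],\qquad [p_0,\overline{g(n)}]=[p_*,\bar n]=[p_0,\overline{h(n)}].$$
By (R4) and the first of these equalities, $w_n=w_n[p_0,\bar0]=[p_0,\bar n]$ in $H$ whenever $w_n$ is nonempty. The second then gives $w_{g(n)}=w_{h(n)}$ in $H$ for all $n$.

*Equality in $H$ implies equality in $M$.* A word $w\in A^+$ is admissible and has value $\nu(w)$. In view of Lemma 3.2, it suffices to check that each relation, applied in either direction, preserves admissibility and value.

Relations (R1) change only the factorization $B(\mathbf m)=PQ$ in a frame. For the direction from right to left, this uses the fact that the words $\gamma(x)$ are distinct and have the same length.

A nontrivial relation (R2) interchanges sweeps $\langle e,t\rangle$ and $\langle e,t+1\rangle$, with $t$ odd, in a frame with empty $Q$. If $t>1$, neither the vector nor the value changes. If $t=1$, the word between $\vdash$ and the head is $B(\mathbf m')$ in color $(e,1)$, for some $\mathbf m'$. By (E), we have $\mathbf m'=\mathbf m+\mathbf 1_I$ for a nonnegative vector $\mathbf m$, and $e$ takes $(p,\mathbf m)$ to $(p',\mathbf m')$. So both words are frames, and their values agree by (3.1).

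Relations (R3) act on frames with empty $P$ and keep $\mathbf m$. If $\rho(\eta)=\rho(\zeta)$ is a state $q$, both words have value $\nu(\omega(\zeta))\nu(q,\mathbf m)$. If it is an inner color, then $\eta$ and $\zeta$ are sweeps of the same instruction with numbers greater than $1$, and the values again agree.

Finally, (R4) inserts or deletes a frame of value $\nu(w_0)=1$ immediately after a letter of $A$.

Thus $A$ generates a copy of $M$ in $H$. ∎

*Proof of Theorem 3.1.* Let $R_0,R_1,\dots$ be an effective enumeration of the recursively enumerable sets of pairs of words in $\{a_0,a_1,\dots\}^*$. Let $M^{(i)}$ be the quotient of this free monoid by the congruence generated by $R_i$ and all $\Sigma$-moves. Each $M^{(i)}$ lies in $\mathbf V$, and every recursively presented monoid of $\mathbf V$ is isomorphic to some $M^{(i)}$.

Let $M$ consist of those elements of $\prod_iM^{(i)}$ that have only finitely many coordinates different from $1$. This monoid belongs to $\mathbf V$ and contains each $M^{(i)}$. It is recursively presented, since equality in $M^{(i)}$ is recursively enumerable uniformly in $i$. Apply Proposition 3.3 to $M$, and then Proposition 3.4 to the resulting monoid. ∎

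Adjoining an identity element to a recursively presented semigroup gives a recursively presented monoid. Hence we obtain the following.

**Corollary 3.5.** *Let $\mathbf V$ be a finitely based variety that contains $B_2^1$ and is closed under adjoining an identity element. Then $\mathbf V$ is a Higman variety. Moreover, a single semigroup finitely presented in $\mathbf V$ contains all recursively presented members of $\mathbf V$.*

**Remark 3.6.** None of these varieties has the Higman property for the trivial reason mentioned in Section 1. In the notation of Proposition 3.3, consider the recursively presented semigroup $\langle\Gamma\mid K_n=K_0,\ n\ge1\rangle_{\mathbf V}$. If it were finitely presented in $\mathbf V$, the relations with $n\le n_0$ would imply all the others for some $n_0$. This contradicts Lemma 3.2, applied to the valuation in the semilattice $\{0,1\}$ with $\nu(p,n)=1$ exactly when $n\le n_0$.

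## 4. Applications

### 4.1. Burnside varieties

Let $\mathbf B_{m,n}$ be the variety defined by $x^m\approx x^{m+n}$. It is closed under adjoining an identity element. Since $B_2^1$ satisfies $x^2\approx x^3$, it belongs to $\mathbf B_{m,n}$ whenever $m\ge2$. Corollary 3.5 therefore solves the problem stated in Section 1.

**Proposition 4.1.** *Let $m\ge2$ and $n\ge1$. A finitely generated semigroup in $\mathbf B_{m,n}$ is recursively presented if and only if it embeds in a semigroup finitely presented in $\mathbf B_{m,n}$. The latter semigroup can be chosen to depend only on $m$ and $n$.*

In particular, for each $n$, one semigroup finitely presented in $\mathbf B_{2,n}$ contains all recursively presented groups of exponent dividing $n$. There is no restriction on the size or parity of $n$.

### 4.2. Nonperiodic varieties

An identity is *balanced* if each variable occurs equally often on its two sides.

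**Proposition 4.2.** *Let $\mathbf V$ be defined by finitely many balanced identities in the variables $x,y$, each side of which contains both $x^2$ and $y^2$ as factors. Then $\mathbf V$ is a Higman variety.*

*Proof.* Deleting a variable makes each of these identities trivial, so $\mathbf V$ is closed under adjoining an identity element. In $B_2^1$, idempotents commute and every nonidempotent has square $0$. Thus both sides of each identity evaluate to $xy$ if $x$ and $y$ are idempotents, and to $0$ otherwise. Now Corollary 3.5 applies. ∎

This covers the identities $x^ny^n\approx y^nx^n$ with $n\ge2$. It also covers Adian's identity [1] of the bicyclic monoid,
$$xy^2x\cdot xy\cdot xy^2x\approx xy^2x\cdot yx\cdot xy^2x.$$

**Corollary 4.3.** *Every proper semigroup variety is contained in a proper finitely based Higman variety.*

*Proof.* Substituting $x^iy$ for the $i$-th variable of a nontrivial identity gives a nontrivial identity $u\approx v$ in $x,y$. If the words $uv$ and $vu$ differ, then $uv\approx vu$ is a nontrivial balanced consequence. Otherwise $u$ and $v$ have different lengths $i$ and $j$, and $x^iyx^j\approx x^jyx^i$ is such a consequence. In this balanced identity, substitute $x^2$ for $x$ and $y^2$ for $y$. The result is nontrivial and defines a Higman variety by Proposition 4.2. ∎

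## 5. Discussion and future work

The presence of $B_2^1$ in a locally finite variety is known to rule out a finite identity basis [13]. Theorem 3.1 shows how far from locally finite a finitely based variety containing $B_2^1$ must be. We close with three questions that our argument leaves open.

First, is every finitely based variety containing $B_2^1$ a Higman variety? Step 4 of Lemma 3.2 sends many letters to $1$. So our construction embeds a semigroup only when the monoid obtained by adjoining an identity element remains in the variety.

Second, the varieties $\mathbf B_{1,n}$ do not contain $B_2^1$. Their members are unions of groups of exponent dividing $n$. Can Olshanskii's theorem [10] be extended to them for large odd $n$?

Third, our semigroups are finitely presented relative to the variety, as are the groups in [10]. For $m\ge2$, does every recursively presented member of $\mathbf B_{m,n}$ embed in a member of $\mathbf B_{m,n}$ that is finitely presented in the class of all semigroups?
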